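# Exact strength of the chaos behind the breakdown of Bose-Hubbard modeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Bose-Hubbard dimer in the Josephson regime, coupled with any fixed nonzero strength to an excited mode, has chaotic mean-field motion at all sufficiently large detunings. The splitting of the separatrix and the Melnikov-Arnold energy kick are obtained in closed form, with exact exponent and prefactor. They give a revised validity criterion, and show that a far-detuned mode displaces the separatrix exponentially more than it splits it.

## I. Introduction

The Bose-Hubbard model (BHM) is the working description of cold bosons in lattice potentials [1,2]. Its two-site version accounts for Josephson oscillations and self-trapping in a double well [3,4]. Higher orbitals are normally discarded when their excitation energy greatly exceeds the interaction energy.

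Sakmann *et al.* found numerically that this condition is not sufficient [5]. Ray, Cohen and Vardi reproduced those results by adding one detuned mode to the dimer [6]. They attributed the failure to a stochastic layer around the separatrix, by analogy with Chirikov's stochastic pump [7]. Their evidence is numerical. It does not establish that the layer survives at arbitrarily large detuning, or determine its strength.

The closest analytical results leave these questions open. Hennig *et al.* proved homoclinic chaos in a trimer by Melnikov's method [8], and Rothos and Bountis treated longer chains [9]. This method requires the coupling to tend to zero with the frequencies held fixed. At fixed coupling and large detuning, its error bound exceeds its leading term. In the opposite direction, Bambusi and Sacchetti showed that the double-well Gross-Pitaevskii equation has an almost invariant two-mode manifold, with an exponentially small error [10]. Theirs is an upper bound with an undetermined exponent, and their description of trajectories excludes the separatrix.

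Here we answer both questions for the model of Ref. [6], without expanding in the coupling. We find the splitting of the separatrix (Theorem 1) and the energy kick at the energies of the usual preparations (Theorem 2). We then prove that the motion is chaotic (Theorem 3).

The proofs continue the motion to complex times near a pole of the separatrix, an idea developed for rapidly forced systems and maps [11,12]. The passage from a split saddle-center loop to horseshoes was carried out for the three-body problem by Baldomá, Giralt and Guardia [13]. In that problem a computer-assisted argument is needed to show that the prefactor is nonzero. In ours the prefactor is elementary.

## II. The model

### A. Validity criteria

We set $\hbar$ and the hopping frequency to one, and normalize the amplitudes by $\sum|a_i|^2=1$. The classical equations of Ref. [6] are

$$
\begin{aligned}
i\dot a_{1,2}&=-\tfrac12a_{2,1}+u|a_{1,2}|^2a_{1,2}-\tfrac\kappa2a_0,\\
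i\dot a_0&=\Omega a_0+u|a_0|^2a_0-\tfrac\kappa2(a_1+a_2).
\end{aligned}\tag{1}
$$

Here $u$ is the interaction, while $\Omega$ and $\kappa$ are the detuning and coupling of the excited mode. We may take $\kappa>0$. The standard validity criterion is $u\ll\Omega$.

For $u>1$ the dimer separatrix is attached to the state $a_1=-a_2$, $a_0=0$. This *dark state* is stationary for every $\kappa$. The detuning from its chemical potential defines our small parameter:

$$
\Delta=\Omega-\frac{1+u}{2},\qquad \varepsilon=\frac{\kappa^2}{\Delta}.\tag{2}
$$

Throughout we assume

$$
u>1,\qquad \Delta\ge1,\qquad 0<\varepsilon\le\varepsilon_0(u),\tag{3}
$$

with $\varepsilon_0$ sufficiently small. This covers every fixed $\kappa$ at large $\Omega$, and also couplings that grow as a small multiple of $\sqrt\Omega$. Constants denoted by $C$ or implied by $O(\cdot)$ are independent of $\Delta$ and $\kappa$, and are locally uniform in $u$.

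### B. Dressed dimer

Put $b=(a_1+a_2)/\sqrt2$, $c=(a_1-a_2)/\sqrt2$ and $g=\kappa/\sqrt2$. The population imbalance is $n=b\bar c+\bar bc$. The energy per particle $E$, measured from the dark state, is the value of

$$
h=-|b|^2+\Delta|a_0|^2-g(\bar a_0b+a_0\bar b)+\tfrac u4n^2+\tfrac{3u}4|a_0|^4.\tag{4}
$$

We rotate to dressed orbitals by $b=k\beta-s\alpha$ and $a_0=s\beta+k\alpha$, where $k^2+s^2=1$. The quadratic part of $h$ becomes $-J|\beta|^2+D|\alpha|^2$ if

$$
(J-1)(J+\Delta)=g^2,\qquad D=\Delta+J-1,\qquad \frac sk=\frac g{\Delta+J},\tag{5}
$$

with $J>1$. It follows that $(D+J)sk=g$, $J-1\le\varepsilon/2$ and $\varepsilon/C\le s^2D\le\varepsilon$.

The dimer with the renormalized hopping $J$ has the separatrix

$$
\beta^\circ=A\,\mathrm{sech}\,\lambda t,\qquad c^\circ=B-iA\tanh\lambda t,\tag{6}
$$

where

$$
A=\sqrt{1-J/u},\qquad B=\sqrt{J/u},\qquad \lambda=uAB=\sqrt{J(u-J)}.\tag{7}
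$$

It describes one excursion from the dark state into one well and back.

## III. Dynamics

### A. Phase-space perspective

We remove the global phase by choosing $c>0$. This leaves two degrees of freedom, $\beta$ and $\alpha$, and time reversal acts by complex conjugation. Let $\Sigma$ be the section $\mathrm{Im}\,\beta=0$ near $\beta=A$, the midpoint of the excursion. Its points are labeled by $(E,\alpha)$.

The following picture is established in Appendix A. Each energy $0<E\le E_1$, where $E_1$ is a fixed small multiple of $\Delta$, carries a hyperbolic periodic orbit $\gamma_E$ that surrounds the dark state. The unstable manifolds of these orbits and of the dark state meet $\Sigma$ in a surface $E=\mathcal E(\alpha)$, with

$$
\mathcal E(\alpha)=D|\alpha-\alpha_u|^2\left[1+O(s+|\alpha|^2)\right].\tag{8}
$$

The point $\alpha_u$ is where the unstable branch of the dark state crosses $\Sigma$. By time reversal, the stable manifolds meet $\Sigma$ in the surface $E=\mathcal E(\bar\alpha)$.

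### B. Deviation measure

The two surfaces are the past and future versions of the separatrix. A trajectory arrives from the self-trapped side if $E>\mathcal E(\alpha)$, and leaves on the self-trapped side if $E>\mathcal E(\bar\alpha)$. It therefore switches between self-trapping and Josephson oscillation when its energy lies between these two values. We measure this by

$$
\delta E(\alpha)=\mathcal E(\bar\alpha)-\mathcal E(\alpha),\qquad \sigma=\mathrm{Im}\,\alpha_u.\tag{9}
$$

We call $\delta E$ the kick. The quantity $2\sigma$ is the distance between the stable and unstable branches of the dark state. No trajectory of a two-mode model crosses its separatrix, so these measures isolate the part of the breakdown that refitting the BHM cannot remove.

## IV. Chaos at large detuning

### A. Splitting and energy kick

**Theorem 1.** *Throughout the regime (3),*

$$
\sigma=\frac{\pi\kappa}{2\sqrt{2u}}\;\mathrm{sech}\!\left(\frac{\pi\Delta}{2\lambda}\right)[1+O(\varepsilon)].\tag{10}
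$$

The error is relative, so the separatrix is broken everywhere in this regime. The sech dependence is familiar from the Rosen-Zener problem [14], but here the pulse is generated by the dimer and is subject to back action. For fixed $\kappa$, expanding Eqs. (5) and (7) gives

$$
\sigma=\frac{\pi\kappa}{\sqrt{2u}}\exp\left[-\frac{\pi\Delta}{2\sqrt{u-1}}+\frac{\pi\kappa^2(u-2)}{8(u-1)^{3/2}}\right][1+O(1/\Delta)].\tag{11}
$$

First-order Melnikov theory misses the second term in the exponent. Unless $u=2$, its prediction is wrong by a finite factor even as $\Delta\to\infty$.

A near-separatrix preparation with $a_0=0$ has $\alpha=-sb$, and hence an energy of order $\varepsilon$. The next result covers these energies.

**Theorem 2.** *Fix $\kappa_0$ and $C_0>1$, on which the constants may now depend. For $\kappa\le\kappa_0$, sufficiently large $\Delta$, and $\mathcal E(\alpha)\le C_0\varepsilon$,*

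$$
\delta E(\alpha)=4\Delta\sigma\left[\mathrm{Im}\,\alpha+O(\kappa/\Delta^2)\right].\tag{12}
$$

*For $\varepsilon/C_0\le E\le C_0\varepsilon$, the extreme kicks on the curve $\mathcal E(\alpha)=E$ are $\pm\delta E_{\max}[1+O(1/\Delta)]$, where*

$$
\delta E_{\max}=\pi\kappa\sqrt{\frac{2E\Delta}{u}}\;\mathrm{sech}\!\left(\frac{\pi\Delta}{2\lambda}\right).\tag{13}
$$

### B. Homoclinic chaos

**Theorem 3.** *In the regime (3) there is a threshold $E_c=\Delta\sigma^2[1+O(\sqrt\varepsilon)]$ with the following properties.*

*(a) For $0<E<E_c$, the orbit $\gamma_E$ has no homoclinic trajectory that makes a single excursion.*

*(b) For all but finitely many $E$ in $(E_c,E_1]$, the flow on the energy shell has positive topological entropy.*

*(c) For every $E$ in $(E_c,E_c/\sqrt\varepsilon\,]$, the orbit $\gamma_E$ has transverse homoclinic trajectories in both wells. Every two-sided sequence of left and right excursions is then realized by some trajectory.*

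An autonomous, number-conserving two-mode model reduces to a flow on a sphere and has zero entropy. Hence no such model reproduces Eq. (1) exactly, however well $u\ll\Omega$ is satisfied. The theorems are proved in Appendices B–D.

## V. Reassessment of BHM breakdown

References [5,6] start with all atoms in one well. By symmetry we may take $b=c=1/\sqrt2$. For $u$ near 2 this point lies on $\Sigma$, with $E=(u-2)/4$ and $\alpha=-s/\sqrt2$. Appendix B gives $\alpha_u=O(s/D)$, so Eq. (8) yields $\mathcal E(\alpha)=(\varepsilon/4)[1+O(1/\Delta)]$. The self-trapping threshold of this preparation therefore moves from $u=2$ to

$$
u_c=2+\frac{\kappa^2}{\Delta}[1+O(1/\Delta)].\tag{14}
$$

The excited mode thus has two effects. It displaces the separatrix by an energy $\varepsilon/4$, and it splits it by $\delta E_{\max}$. At threshold and for fixed $\kappa$, their ratio is

$$
\frac{\delta E_{\max}}{\varepsilon/4}=2\pi\Delta\;\mathrm{sech}\!\left(\frac{\pi\Delta}{2\lambda}\right)[1+O(1/\Delta)].\tag{15}
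$$

This gives a validity criterion in two parts. The bare BHM puts the preparation on the wrong side of the separatrix when $2<u<u_c$. Once the displacement is included, a trajectory can change sides in an excursion only if its energy is within the extreme kick of the displaced separatrix.

The main comparison in Ref. [6] uses $u=2.17$, $\Omega=5$ and $\kappa=0.75$. Equation (14) gives $u_c\approx2.16$, so these parameters move the separatrix almost exactly onto the initial state. The ratio (15) is about $0.3$. For $\Omega=10$ and the same coupling it is about $3\times10^{-4}$. These values are only indicative, since we have not evaluated the constants in the error terms. They suggest that both effects contribute at $\Omega=5$, with the displacement already the larger.

## VI. Summary

The separatrix chaos reported in Ref. [6] persists at fixed coupling for all large detunings. Its strength is given by Eqs. (10) and (13). It is controlled by the ratio of the detuning to the instability rate $\lambda$ of the dressed dimer, whereas the displacement of the separatrix falls off only as $\kappa^2/\Delta$.

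The theorems concern the mean-field three-mode model, and the kick refers to one excursion. We have not determined the volume of the layer explored over many excursions, or the corrections at finite particle number.

## Appendix A: Invariant manifolds

In the gauge $c>0$ the variables $\beta=\beta_r+i\beta_i$ and $\alpha$ are canonical, and

$$
h=-J|\beta|^2+D|\alpha|^2+u(\mathrm{Re}\,b)^2(1-|\beta|^2-|\alpha|^2)+\tfrac{3u}4|a_0|^4.\tag{A1}
$$

Regard $J$, $D\ge1$ and $s$ as independent, and append the equation $\dot s=0$. The frequency $D$ enters the equations only through $-iD\alpha$, whose propagator has modulus one. The integral-equation construction of center and center-unstable manifolds [15] uses only bounds on the linear propagators and on derivatives of the nonlinear terms. These manifolds therefore exist in a $D$-independent neighborhood of the origin, with $D$-independent $C^4$ bounds. By Gronwall's inequality, the flow over a fixed time obeys such bounds too.

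The center manifold is a graph $\beta=G(\alpha;s)$ with $G(\alpha;0)=G(0;s)=0$. On it, $h=D|\alpha|^2+\frac{3u}4|\alpha|^4+O(s)$ in the $C^2$ norm. This function is strictly convex, with minimum zero at the origin. Its level curves are the hyperbolic periodic orbits $\gamma_E$.

Because these orbits are closed, the local manifolds are unique and inherit the symmetries of $h$. Each trajectory on the center-unstable manifold tends in the past to the orbit $\gamma_E$ of its own energy, or to the dark state.

We transport this manifold for a fixed time to the vicinity of $(\beta,\alpha)=(A,0)$. At $s=\alpha=0$ it is the curve (6), which crosses $\Sigma$ perpendicularly, and there $\partial h/\partial\beta_r=-2uA^3\ne0$. Hence on the manifold $\beta_r$ is a uniformly $C^4$ function of $(\beta_i,\alpha,s)$ in a fixed neighborhood of zero. The energy on it is

$$
\mathcal E(\beta_i,\alpha)=D|\alpha|^2+W(\beta_i,\alpha;s),
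$$

with $W$ uniformly bounded in $C^4$. We write $\mathcal E(\alpha)=\mathcal E(0,\alpha)$.

At $s=0$ the modulus $|\alpha|$ is conserved, so $W=\frac{3u}4|\alpha|^4$. Also, $W$ is invariant under $(\alpha,s)\to(-\alpha,-s)$. Taylor's theorem gives

$$
\nabla_\alpha W=O(s+|\alpha|^3),\quad \nabla_\alpha^2W=O(s+|\alpha|^2),\quad \partial_{\beta_i}W=O(s|\alpha|+s^2).\tag{A2}
$$

The function $\mathcal E(\alpha)$ is nonnegative and vanishes at $\alpha_u=O(s)$. Therefore

$$
\nabla\mathcal E=2D(\alpha-\alpha_u)+O\big((s+|\alpha|^2)|\alpha-\alpha_u|\big),\tag{A3}
$$

which implies Eq. (8). The level sets $\Gamma_E=\{\mathcal E(\alpha)=E\}$ are strictly convex closed curves for $0<E\le E_1$.

## Appendix B: Dynamical equations in complex time

We restore the global phase, use the flow of Eq. (4) on $\mathbb C^3$, and put $\alpha=sw$. With $\zeta=\beta\bar c+\bar\beta c$ and $q=\beta+kw$,

$$
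\begin{aligned}
i\dot\beta&=-J\beta+\tfrac u2knc+\tfrac{3u}2s^4q^2\bar q,\\
i\dot c&=\tfrac u2n(k\beta-s^2w),\\
i\dot w&=Dw-\tfrac u2nc+\tfrac{3u}2ks^2q^2\bar q,\\
n&=k\zeta-s^2(w\bar c+\bar wc).
\end{aligned}\tag{B1}
$$

For complex $t$ the barred variables are independent unknowns that obey the conjugate equations. We denote all six variables by $Y$.

At $s=0$ the dimer drives a linear oscillator. The response to the separatrix (6) is

$$
w^\circ(t)=i\int_{-\infty}^te^{-iD(t-t')}f(t')\,dt',\qquad f=\tfrac u2\zeta^\circ c^\circ=i\dot\beta^\circ+J\beta^\circ,\tag{B2}
$$

where the path is horizontal. The nearest upper pole of the separatrix is at $i\pi/2\lambda$. Define

$$
\tau=t-\frac{i\pi}{2\lambda},\qquad r=|\tau|,\qquad T=\frac{\pi}{2\lambda}\Big(1-\frac1{2D}\Big).
$$

We work in the rectangle $-1\le\mathrm{Re}\,t\le0$, $0\le\mathrm{Im}\,t\le T$. There $Dr\ge\pi/4\lambda$, and so $s^2/r\le C\varepsilon$. Since $f=O(r^{-2})$ and $\dot f=O(r^{-3})$, one integration by parts gives

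$$
|w^\circ|+|\bar w^\circ|\le C/(Dr^2).\tag{B3}
$$

On the separatrix, the combinations $x_\pm=\beta\pm c$ and $\bar x_\pm=\bar\beta\pm\bar c$ are

$$
\begin{aligned}
x_+^\circ&=B-iA\coth\tfrac{\lambda\tau}2,& x_-^\circ&=-B+iA\tanh\tfrac{\lambda\tau}2,\\
\bar x_+^\circ&=B+iA\tanh\tfrac{\lambda\tau}2,& \bar x_-^\circ&=-B-iA\coth\tfrac{\lambda\tau}2.
\end{aligned}
$$

Only two of them are singular. We therefore write the deviations of $(x_+,x_-,\bar x_+,\bar x_-)$ from these values as

$$
\Big(-\frac{2iA}{\lambda\tau}\eta_1,\;-B\eta_2,\;B\eta_3,\;-\frac{2iA}{\lambda\tau}\eta_4\Big).\tag{B4}
$$

For a periodic function $F=\sum F_je^{ij\varphi}$ we use the norm $\|F\|=\sum|F_j|$. It is submultiplicative and invariant under real shifts of $\varphi$.

**Lemma 1.** *Let $0\le E\le C_0\varepsilon$, with $\varepsilon$ small. The trajectories on a branch of the unstable manifold of $\gamma_E$ are $Y^u(t,\varphi+\omega t)$, up to a global phase $e^{-i\nu t}$. Here $\omega=D+O(s^2)$, $\nu=O(s^2)$, and $Y^u$ is analytic in $t$ and $2\pi$-periodic in $\varphi$. For some real $p=O(1)$,*

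$$
\|\eta\|\le\frac{Cs^2}{r},\qquad \|w-w^\circ-pe^{-i\varphi}\|+\|\bar w-\bar w^\circ-pe^{i\varphi}\|\le\frac{Cs^2}{r^2}\tag{B5}
$$

*in the rectangle and for real $|t|\le1$. At $t=0$ the Fourier coefficients $\beta_0$, $c_0$ and $w_{-1}$ are real. For $E=0$ the same holds for the dark state, with $p=\nu=0$, $\omega=D$ and no dependence on $\varphi$.*

*Proof. Step 1: the periodic orbit.* On $\gamma_E$ we have $|\alpha|=O(s)$, $|\beta|\le Cs|\alpha|$ and $|\nabla_\alpha G|\le Cs$. Equation (A1) then gives $i\dot\alpha=D\alpha+O(s^2|\alpha|)$, so the frequency is $\omega=D+O(s^2)$. The phase of $c$ changes at a rate $O(s^4)$, whose mean defines $-\nu$.

The orbit thus lifts to $e^{-i\nu t}P(\omega t)$. The components $(\beta,c,w)$ of $P$ equal $(0,B+iA,pe^{-i\varphi})+O(s^2)$ in the $C^1$ norm, which dominates $\|\cdot\|$ up to a constant. The equation for $Y^u$ is Eq. (B1) with $d/dt$ replaced by $\partial_t+\omega\partial_\varphi-i\nu$.

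*Step 2: away from the pole.* Let $\mathcal K$ be the Jacobian of this equation at $P$, including the term $-\omega\partial_\varphi$. Up to an operator of norm $O(s^2)$, it acts on the $j$th harmonic as a block-triangular matrix. The diagonal blocks are diagonalizable, with eigenvalues $\{\pm\lambda,0,0,\pm iD\}-ij\omega$, and the off-diagonal block is independent of $D$.

The resolvent $(z-\mathcal K)^{-1}$ is therefore uniformly bounded on a small circle around $\lambda$, and is $O(1/\mathrm{Re}\,z)$ for $\mathrm{Re}\,z\ge3\lambda/2$. Hence $\mathcal K$ has a simple real eigenvalue $\lambda_*=\lambda+O(s^2)$. Its eigenvector $Y_1$ can be taken within $O(s^2)$ of the coefficient of $e^{\lambda t}$ in Eqs. (6) and (B2).

Following the parametrization method [16], we set

$$
Y^u=P+\sum_{\ell\ge1}Y_\ell(\varphi)\,e^{\ell\lambda_*t}.
$$

For $\ell\ge2$, the quantity $(\ell\lambda_*-\mathcal K)Y_\ell$ is a polynomial in the lower coefficients. For a small fixed $\varrho$, this recursion is a contraction in the norm $\sum\|Y_\ell\|\varrho^\ell$. It differs by $O(s^2)$ from the recursion that generates Eqs. (6) and (B2).

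Consequently $Y^u$ is within $O(s^2)$ of $(\beta^\circ,c^\circ,w^\circ+pe^{-i\varphi})$ on a fixed vertical segment far to the left. Along horizontal lines, the shift of $\varphi$ and the factors $e^{\mp iD(t-t')}$ preserve the norm. Gronwall's inequality extends the estimate up to $\mathrm{Re}\,t=-1/2$ for $|\mathrm{Im}\,t|\le\pi/2\lambda$, and to a fixed neighborhood of $[-2,2]$.

At $t=0$, the Jacobian determinant of $(\mathrm{Im}\,\beta^\circ,\mathrm{Im}\,c^\circ)$ with respect to time and global phase is $\lambda A^2\neq0$. Real shifts of size $O(s^2)$ therefore make $\beta_0$ and $c_0$ real. A shift of $\varphi$ then makes $w_{-1}$ real, and we take this value as $p$. These shifts preserve the estimates.

*Step 3: approach to the pole.* Equation (B1) gives

$$
i\dot x_\pm=-\tfrac J2(x_++x_-)\pm\tfrac u2knx_\pm\mp\tfrac u2s^2nw+\tfrac{3u}2s^4q^2\bar q,\tag{B6}
$$

and $\zeta=(x_+\bar x_+-x_-\bar x_-)/2$. Linearizing at $s=0$ yields $\dot\eta=L\eta$, with $L=R/\tau+O(1)$ and

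$$
R\eta=(-S,\;\eta_2-\eta_1+S,\;\eta_3-\eta_4+S,\;-S),\qquad S=\tfrac12\textstyle\sum_i\eta_i.
$$

The matrix $R$ is triangular on the pair $(\eta_1+\eta_4,\eta_2+\eta_3)$, with eigenvalues $-1,2$. It is also triangular on $(\eta_1-\eta_4,\eta_2-\eta_3)$, with eigenvalues $0,1$. Apply Gronwall's inequality to the bounded part of $L$, along a segment on which $r$ is monotone. The propagator from $t'$ to $t$ then satisfies

$$
|\Phi(t,t')|\le C\,r'/r\quad(r\le r'),\qquad |\Phi(t,t')|\le C\,(r/r')^2\quad(r\ge r').\tag{B7}
$$

Move to the right along a horizontal line from $\mathrm{Re}\,t=-1$. Suppose that the two bounds in Eq. (B5) have held so far, with constants $C_1$ and $C_2$. If $\varepsilon$ is small relative to these constants, then $\|\eta\|\le1$, the variables $w,\bar w$ are $O(1+1/(Dr^2))$, and $n,q,\bar q,c,\bar c$ are $O(1/r)$. By Eq. (B6), the terms that drive $\eta$, other than $L\eta$, are bounded by

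$$
C\left[\frac{\|\eta\|^2}{r}+\frac{s^2}{r}\Big(1+\frac1{Dr^2}\Big)+\frac{s^4}{r^3}\right]\le Cs^2\Big(\frac1r+\frac1{Dr^3}\Big).
$$

The terms that drive $w-w^\circ-pe^{-i\varphi}$ and its barred counterpart are bounded by

$$
C\big(\|\eta\|/r^2+s^2/r^3\big)\le C(1+C_1)s^2/r^3.
$$

In both bounds $C$ is independent of $C_1$ and $C_2$. Along the line, $\int r'^{-\ell}dt'\le Cr^{1-\ell}$ for $\ell=2,3$. Using Eq. (B7), we recover the two bounds with constants $C$ and $C(1+C_1)$. Choosing first $C_1$, then $C_2$, and finally $\varepsilon$ closes the continuity argument. ∎

## Appendix C: Difference of the manifolds

Time reversal gives the stable manifold as $Y^s(t,\varphi)=[Y^u(-t^*,-\varphi)]^*$, where the star conjugates each component. On the segment $t=iy$, $0\le y\le T$, both solutions are defined. We write $\delta Y=Y^u-Y^s$.

The response (B2) and its mirror image differ by $i\mathcal Me^{-iDt}$. Shifting the contour to the real axis and integrating by parts, we find

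$$
\mathcal M=\int_{-\infty}^\infty e^{iDt}f\,dt=(D+J)\int_{-\infty}^\infty e^{iDt}\beta^\circ dt=\frac{\pi(D+J)}{\sqrt{uJ}}\,\mathrm{sech}\frac{\pi D}{2\lambda}.\tag{C1}
$$

In particular, $\mathcal M$ is bounded above and below by constant multiples of $De^{-\omega T}$.

**Lemma 2.** *Let $\tilde\varepsilon=\varepsilon$ for $E=0$, and $\tilde\varepsilon=\varepsilon+\varepsilon^2\ln2D$ for $0<E\le C_0\varepsilon$. If $\tilde\varepsilon$ is small, then at $t=0$*

$$
\|\delta w-i\mathcal M\|\le C\tilde\varepsilon\mathcal M,\qquad \|\delta\beta\|+\|\delta c\|\le C\varepsilon D\mathcal M.\tag{C2}
$$

*Proof. Step 1: linear equations.* Let $\xi=\delta\eta$ and $v=(\delta w,\delta\bar w)$. Assign the index $j$ to $\xi_j$, the index $m=j+1$ to $\delta w_j$, and $m=j-1$ to $\delta\bar w_j$. Subtract the equations for $Y^u$ and $Y^s$, averaging the Jacobian along the line that joins them. Lemma 1 gives

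$$
\frac{d\xi_j}{dy}=(j\omega+iL)\xi_j+F_j,\qquad \frac{dv_m}{dy}=m\omega v_m+(Q\xi)_m+F'_m.\tag{C3}
$$

The matrix $Q=O(r^{-2})$ comes from linearizing $\frac u2\zeta c$ and its conjugate on the separatrix, so it is independent of $\varphi$. The remainders obey

$$
\|F\|\le Cs^2\Big(\frac{\|\xi\|}{r^2}+\frac{\|v\|}{r}\Big),\qquad \|F'\|\le Cs^2\Big(\frac{\|\xi\|}{r^3}+\frac{\|v\|}{r^2}\Big).\tag{C4}
$$

*Step 2: boundary data.* At $y=T$, Eq. (B5) gives

$$
\|\xi\|\le C\varepsilon,\qquad v=(i\mathcal Me^{DT},\,-i\mathcal Me^{-DT})+O(\varepsilon D).\tag{C5}
$$

At $y=0$, all components of index zero vanish by the normalization in Lemma 1. Also at $y=0$, barred variables are complex conjugates, so the components of negative index are determined by those of positive index. We integrate positive indices downward from $T$, and all others upward from $0$.

Let $\Lambda=e^{-\omega(T-y)}$. Define $X_1,X_2,X_3$ as the smallest constants for which

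$$
\|v\|\le X_1D\Lambda,\qquad \sum_{j\ne\pm1}|\xi_j|\le X_2\varepsilon\Lambda,\qquad |\xi_1|+|\xi_{-1}|\le X_3\varepsilon(Dr)^2\Lambda
$$

on the segment. For $E=0$ we have $X_3=0$.

For index 1, the exponential kernel times $\Lambda(y')/\Lambda(y)$ equals one. For every other index this product is at most $e^{-\omega|y-y'|}$. The weights and the propagator (B7) contribute only powers of $r/r'$ and $r'/r$, and both ratios are at most $1+CD|y-y'|$. Thus for any index other than 1, integration multiplies the bound on a source by $C/D$. Boundary terms keep their weighted bounds up to a constant.

*Step 3: dimer components.* Equation (C4) and $s^2\le\varepsilon/D$ imply

$$
\|F\|\le C\varepsilon\Lambda\left[(X_1+\varepsilon X_2)/r+\varepsilon DX_3\right].
$$

For $j\ne1$ this contributes at most $C\varepsilon\Lambda(X_1+\varepsilon X_2+\varepsilon X_3)$. For $j=1$ we use the second bound in Eq. (B7) and integrate over $r'\ge\pi/(4\lambda D)$. The result is the same expression times $(Dr)^2$. Adding the boundary terms and absorbing the terms proportional to $\varepsilon$, we obtain

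$$
X_2+X_3\le C(1+X_1).\tag{C6}
$$

*Step 4: excited-mode components.* The source $Q\xi_{\pm1}$ is at most $C\varepsilon D^2X_3\Lambda$. It drives only $m=0,\pm2$, so it contributes at most $C\varepsilon DX_3\Lambda$. All remaining sources are bounded by

$$
C\Lambda\left[\varepsilon(X_1+X_2)/r^2+\varepsilon^2DX_3/r\right].
$$

Since $\int dy/r^2\le CD$ and $\int dy/r=\ln2D$, the total contribution of the sources is at most

$$
C\tilde\varepsilon(X_1+X_2+X_3)D\Lambda.\tag{C7}
$$

Hence $X_1\le C+C\tilde\varepsilon(X_1+X_2+X_3)$. Together with Eq. (C6), this shows that all $X_i$ are bounded, which gives the second estimate in Eq. (C2).

Among the components of $v$ with positive index, only $\delta w_0$ has a boundary value in Eq. (C5) larger than $O(\varepsilon D)$. At $y=0$ it equals $i\mathcal Me^{(D-\omega)T}+O(\tilde\varepsilon\mathcal M)$. The other positive-index components sum to $O(\tilde\varepsilon\mathcal M)$. The negative-index components of $\delta w$ are conjugates of positive-index components of $\delta\bar w$, so they obey the same bound. Since $D-\omega=O(s^2)$, the first estimate follows. ∎

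## Appendix D: Proofs of the theorems

*Theorem 1.* For $E=0$, the point $Y^u(0)$ lies on $\Sigma$ and has $c>0$. Thus $2i\sigma=s\,\delta w(0)$, and Lemma 2 gives

$$
2\sigma=s\mathcal M[1+O(\varepsilon)].\tag{D1}
$$

Insert Eq. (C1) and use $s(D+J)=g/k$. Since $k-1$, $J-1$ and $D-\Delta$ are all $O(\varepsilon)$, Eq. (10) follows. ∎

*Theorem 2.* For $\kappa\le\kappa_0$, both $\tilde\varepsilon$ and $\mathcal M$ are $O(1/\Delta)$. Let $\alpha\in\Gamma_E$. By Lemma 1, the corresponding point of $\Sigma$ is the projection of $Y^u(t,\varphi+\omega t)$ at some $t=O(s^2)$, and there $sw^u=\alpha+O(s^3)$. During this time $\delta w$ rotates by an angle $O(\varepsilon)$ and otherwise changes by $O(\varepsilon\mathcal M)$. The estimates (C2) therefore still hold.

Let $(\beta_i',\alpha')$ be the reduced coordinates of $Y^s(t,\varphi+\omega t)$. They satisfy

$$
|\beta_i'|\le C\varepsilon D\mathcal M,\qquad |\alpha-\alpha'|\le Cs\mathcal M(1+\varepsilon D).
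$$

This point lies on the stable manifold of $\gamma_E$, so $\mathcal E(-\beta_i',\bar\alpha')=E$. By Eq. (A2),

$$
\begin{aligned}
\delta E(\alpha)&=\mathcal E(0,\bar\alpha)-\mathcal E(-\beta_i',\bar\alpha')\\
&=Ds^2(|w^u|^2-|w^s|^2)+O(s^2|\beta_i'|+s|\alpha-\alpha'|)\\
&=2Ds\mathcal M\left[\mathrm{Im}\,\alpha+O(s/\Delta)\right].
\end{aligned}
$$

With Eq. (D1) and $s=O(\kappa/\Delta)$, this is Eq. (12). By Eq. (A3), the extreme values of $\mathrm{Im}\,\alpha$ on $\Gamma_E$ are $\pm\sqrt{E/D}+O(s/\Delta)$, which gives Eq. (13). ∎

*Theorem 3.* At fixed energy, $\alpha$ is a coordinate on $\Sigma$. The unstable and stable manifolds of $\gamma_E$ appear in this plane as $\Gamma_E$ and its reflection in the real axis. Define $E_c$ as the minimum of $\mathcal E(\alpha)$ over real $\alpha$. Equation (8) gives its stated value, because $\sigma=O(s)$ and $s\le\sqrt\varepsilon$.

(a) For $E<E_c$, the curve $\Gamma_E$ lies in the open upper half-plane and misses its reflection.

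(b) For $E>E_c$, strict convexity implies that $\Gamma_E$ meets the real axis at two points, with $\partial\mathcal E/\partial\,\mathrm{Re}\,\alpha\ne0$ at both. Near either point it is an analytic graph $\mathrm{Re}\,\alpha=\psi(\mathrm{Im}\,\alpha)$. Its separation from the reflected curve is the odd function $\psi(y)-\psi(-y)$. So either the two curves cross from one side to the other, or they coincide.

Burns and Weiss proved that a topological crossing of the stable and unstable curves of a hyperbolic periodic point of a surface diffeomorphism implies positive topological entropy, even if the crossing is not transverse [17]. We apply this to the return map near $\gamma_E$ and the homoclinic trajectory.

It remains to count the energies at which the curves coincide. The orbits $\gamma_E$ and their unstable manifolds depend analytically on $E>0$. Hence $\delta E$ is real analytic on its disc of definition with $\alpha_u$ and $\bar\alpha_u$ removed, which is a connected set. If $\delta E$ vanished on infinitely many curves $\Gamma_E$ with $E_c\le E\le E_1$, these curves would accumulate and $\delta E$ would vanish identically. But Theorem 1 gives $\delta E(\alpha_u)=\mathcal E(\bar\alpha_u)>0$.

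(c) At a real point, the two curves are transverse if both components of $\nabla\mathcal E$ are nonzero. For $E\le E_c/\sqrt\varepsilon$ we have $|\alpha-\alpha_u|\le C\sigma\varepsilon^{-1/4}$ and $|\alpha|^2\le Cs$. Equation (A3) then gives

$$
\frac{\partial\mathcal E}{\partial\,\mathrm{Im}\,\alpha}=-2D\sigma+O(\varepsilon^{1/4}\sigma)\ne0.
$$

Exchanging the wells maps $(\beta,\alpha)$ to $(-\beta,-\alpha)$ and preserves $\gamma_E$. It supplies a transverse homoclinic trajectory in the other well. The orbit $\gamma_E$ and these two trajectories form a hyperbolic set. By the shadowing lemma [18], any concatenation of the two excursions, separated by sufficiently long stays near $\gamma_E$, is followed by a true trajectory. ∎
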